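\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\title{\bf The exact range of validity of the Steiner formula heuristic\\ for the maximum of smooth stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aza\"\i s and Pham proved that the Steiner formula of a piecewise smooth planar set gives the full expansion of the tail of the maximum of a Gaussian field on that set, and conjectured that this persists in higher dimension. We give a necessary and sufficient geometric condition, valid for all compact sets in all dimensions. It comes from upper and lower bounds for the error of the approximation. In dimension 3 the conjecture holds for sets with rectifiable boundary, but not for all compact sets. In every dimension $n\ge4$ it fails for a union of two boxes. For every polyhedron we compute the first term that the Steiner formula misses.
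\end{abstract}

\textbf{Key-words:} Gaussian fields, distribution of the maximum, Steiner formula, medial axis.

\textbf{Classifications:} 60G15, 60G60, 60G70.

\section{Introduction}

Let $X$ be a smooth stationary Gaussian field and $M_S$ its maximum on a compact set $S\subset\R^n$. We study how much of the tail of $M_S$ is determined by the volume of the tubes around $S$.

For regular locally convex sets the answer is classical. The tube method of Sun \cite{Sun}, the Euler characteristic method \cite{TTA,AT} and the direct method of Aza\"\i s and Wschebor \cite{AW} lead to a \emph{full expansion} of $\PP(M_S\ge u)$. It has $n+1$ terms, of orders $u^{n-1}\varphi(u),\dots,u^{-1}\varphi(u)$, whose coefficients are those of the Steiner formula.

Without local convexity less is known. Takemura and Kuriki \cite{TK} gave an exact tube formula for fields with a finite Karhunen--Lo\`eve expansion, and showed that the formal one is in general wrong beyond its main term. Aza\"\i s and Wschebor \cite{AWf} obtained one term for fractal sets and two for sets with an outer Minkowski content. Aza\"\i s and Pham \cite{AP} obtained the full expansion for a class of piecewise $\mathcal C^2$ planar sets, and three of the four terms for polyhedra in $\R^3$. They conjectured that the Steiner formula governs the tail for far more general sets, in every dimension. More recently, Cholaquidis \cite{Ch} studied the Steiner formula of planar sets with re-entrant corners, and Cheng, He and Shi \cite{CHS} showed how the fourth spectral moments enter the volume of a high excursion.

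We answer the following question: \emph{for exactly which compact sets does the Steiner formula give the full expansion?} Section 2 gives the criterion and identifies the order of the error. Section 3 applies it in dimensions 2, 3 and higher.

We do not use the Rice formula. We approximate $S$ by a finite set and bend it isometrically onto a sphere, where the tube method is exact. The path of configurations is that of Bezdek and Connelly \cite{BC}. We follow it with Csik\'os's variation formula \cite{Cs}, and we change the field with its Gaussian counterpart, the comparison identity of Piterbarg \cite{Pi}. The new work consists in estimating the resulting sums over Voronoi walls from both sides, uniformly in the finite set.

\subsection*{Hypotheses and notation}

Throughout, $S$ is a non-empty compact subset of a closed ball $B\subset\R^n$. We keep the hypothesis of \cite{AP}.

\textbf{Assumption $A$.} $X$ is a centered stationary Gaussian field with $\mathcal C^3$ paths near $B$, with $\Var X(t)=1$ and $\Var X'(t)=I_n$. The vectors $(X(s),X(t),X'(s),X'(t))$, $s\ne t$, and $(X(t),X'(t),X''(t)h)$, $h\neq0$, are non-degenerate.

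Stationarity is understood in the usual sense: the covariance is $\rho(h)=\int\cos(\lambda\cdot h)\,\mu(d\lambda)$. The only consequence of non-degeneracy that we use is $\rho(s-t)<1$ for $s\ne t$ in $B$.

\begin{itemize}
\item $m_4(h)=\Var(h^TX''(t)h)=\int(\lambda\cdot h)^4\mu(d\lambda)\ge|h|^4$.
\item $\sigma_j$ is the $j$-dimensional Hausdorff measure and $\omega_j$ the volume of the unit ball of $\R^j$.
\item $d(y)=\dist(y,S)$ and $S^{+\eps}=\{d\le\eps\}$. The nearest point of $S$ to $y$, unique for almost every $y$, is $p(y)$.
\item $\varphi$ and $\overline\Phi$ are the standard normal density and tail, and $\Psi_j=(2\pi)^{-j/2}(-d/du)^j\overline\Phi$. For $j\ge1$, $\Psi_j=(2\pi)^{-j/2}H_{j-1}\varphi$, with $H_j$ the Hermite polynomials.
\item $c,C$ are positive constants that may change from line to line. In Section 2 they depend only on $X$ and $B$, and so does the meaning of ``$u$ large''.
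\end{itemize}

\section{Main results}

\begin{definition}[\textbf{Steiner formula heuristic}]
$S$ has a Steiner expansion if there are real numbers $L_j=L_j(S)$ such that, as $\eps\to0$,
\begin{equation}\label{ste}
\sigma_n(S^{+\eps})=\sum_{j=0}^n\omega_{n-j}L_j\,\eps^{n-j}+o(\eps^n).
\end{equation}
It satisfies the Steiner formula heuristic (SFH) if moreover, for every field satisfying Assumption $A$,
\begin{equation}\label{tail}
\PP(M_S\ge u)=\sum_{j=0}^nL_j\Psi_j(u)+o(u^{-1}\varphi(u)),\qquad u\to\infty.
\end{equation}
\end{definition}

For $n=2$ this is the property studied in \cite{AP}, whose $L_1$ is twice ours.

\begin{definition}[\textbf{Tube functional and cut energy}]
For $u>0$ let $\Theta_N(u,v)=v^{-N/2}\Psi_N(u/\sqrt v)$ if $v>0$, and $\Theta_N(u,v)=0$ otherwise. The tube functional of a compact set $A\subset\R^N$ is
\[
T_A(u)=\int_{\R^N}\Theta_N\big(u,1-\dist(y,A)^2\big)\,dy.
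\]
The cut energy of $S$ is
\[
J_S(\eps)=\int_{S^{+\eps}}\Big[(1+\eps)^2d(y)^2-d\big(y+\eps(y-p(y))\big)^2\Big]dy .
\]
\end{definition}

The functional $T_S$ depends only on the volumes of the tubes. It extends the sum in \eqref{tail} to all compact sets (Lemma \ref{tube}). The integrand of $J_S$ equals
\begin{equation}\label{psi}
\max_{h\in S-t}\big\{2(1+\eps)\,v\cdot h-|h|^2\big\},\qquad t=p(y),\quad v=y-t .
\end{equation}
It is positive exactly when the segment from $p(y)$ to $y$, prolonged by the fraction $\eps$, is no longer a shortest path to $S$. The function $J_S$ is non-negative, non-decreasing and of polynomial growth. It vanishes near $0$ if $S$ has positive reach.

\begin{theorem}\label{main}
Let $X$ satisfy Assumption $A$, let $S\subset B$ be any compact set, and put $D_S(u)=T_S(u)-\PP(M_S\ge u)$.
\begin{itemize}
\item[(i)] There are $c,C,u_0$, independent of $S$, such that for $u\ge u_0$
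\begin{equation}\label{two}
c\,J_S(c/u)-Cu^{-2}J_S^*(u)\ \le\ \frac{D_S(u)}{u^{n+1}\varphi(u)}\ \le\ C J_S^*(u),
\end{equation}
where $J^*_S(u)=e^{-cu^2}+\sum_{j\ge1}e^{-cj^2}J_S(j/u)$.
\item[(ii)] For every $\alpha>0$, $D_S(u)=O(u^{n+1-\alpha}\varphi(u))$ if and only if $J_S(\eps)=O(\eps^\alpha)$. The same holds with $o$ in place of $O$. If $J_S(\eps)\asymp\eps^\alpha$, then $D_S(u)\asymp u^{n+1-\alpha}\varphi(u)$.
\item[(iii)] $S$ satisfies the SFH if and only if it has a Steiner expansion and
\[
J_S(\eps)=o(\eps^{n+2}).
\]
Under \eqref{ste}, the expansion \eqref{tail} holds either for all fields or for none.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas. The kernel is smooth, with $\partial_u\Theta_N=-\sqrt{2\pi}\,\Theta_{N+1}$ and $\partial_v\Theta_N=\pi\Theta_{N+2}$. For fixed $N$ and large $u$, its definition gives
\begin{equation}\label{ker}
c\,\mathbf 1_{\{r\le1/u\}}\le\frac{\Theta_N(u,1-r^2)}{u^{N-1}\varphi(u)}\le Ce^{-u^2r^2/4}.
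\end{equation}
Below, $\xi$ is a standard Gaussian vector in $\R^N$, with density $\varphi_N$. The first lemma is proved in the Appendix.

\begin{lemma}\label{tube}
(a) $T_A$ is unchanged when $\R^N$ is embedded in a larger Euclidean space.

(b) If $A$ lies on the unit sphere, then $T_A(u)=\PP(\max_{a\in A}\xi\cdot a\ge u)$.

(c) Under \eqref{ste}, $T_S(u)=\sum_jL_j\Psi_j(u)+o(u^{-1}\varphi(u))$. If the remainder in \eqref{ste} vanishes for small $\eps$, the error is $O(e^{-\delta u^2}\varphi(u))$ for some $\delta>0$.
\end{lemma}

For finitely many distinct points $a_t\in\R^N$, let $V_t$ be their Voronoi cells, $W_{st}=V_s\cap V_t$ the walls and $\ell_{st}=|a_s-a_t|$. The next lemma contains the identities of Csik\'os and Piterbarg in the form we need.

\begin{lemma}\label{var}
Let $A=\{a_t\}$ depend smoothly on a parameter $\theta$. Then
\[
\frac d{d\theta}T_A(u)=\sum_{\{s,t\}}\ell_{st}'\int_{W_{st}}f_t\,d\sigma_{N-1},\qquad f_t(y)=\Theta_N(u,1-|y-a_t|^2).
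\]
If all $|a_t|=1$ and $g$ is smooth with $g'$ compactly supported, the same formula gives the derivative of $\E g(\max_t\xi\cdot a_t)$, with $f_t(y)=g'(y\cdot a_t)\varphi_N(y)$.
\end{lemma}

\begin{proof}
Differentiation under the integral gives $-\sum_t\int_{V_t}a_t'\cdot\nabla f_t$. In the second case this uses $a_t'\cdot a_t=0$. Apply the divergence theorem: on $W_{st}$ we have $f_s=f_t$, and the outer normal of $V_t$ is $(a_s-a_t)/\ell_{st}$.
\end{proof}

Now let $S$ be finite. For $t\in S$ and a unit vector $\nu$, let $\tau=\tau(t,\nu)\in(0,\infty]$ be the distance at which the ray $t+\R_+\nu$ leaves the Voronoi cell of $t$. When $\tau<\infty$, we have $1/\tau=\max2\nu\cdot h/|h|^2$, the maximum being over non-zero $h\in S-t$. Put
\[
R_\eps=\max\{|h|:\ h\in S-t,\ 2\tau\,\nu\cdot h\ge(1-\eps)|h|^2\},\qquad
\Lambda(\eps)=\sum_{t\in S}\int_{\{\nu:\,\tau\le\eps\}}\tau^nR_\eps^2\,d\nu .
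\]

\begin{lemma}\label{polar}
For $\eps\le1/8$, $\ \eps^2\Lambda(\eps)\le CJ_S(4\eps)$ and $J_S(\eps)\le\eps^2\Lambda(2\eps)$.
\end{lemma}

\begin{proof}
Use \eqref{psi} with $v=r\nu$, $r\le\tau$. If $r\ge(1-\eps)\tau$, the integrand of $J_S(4\eps)$ is at least $((1+4\eps)(1-\eps)^2-1)R_\eps^2\ge\eps R_\eps^2$. This gives the first inequality.

If some $h$ gives a positive value in \eqref{psi}, then $r>\tau/(1+\eps)$ and $|h|\le R_\eps$. That value is at most $\eps|h|^2$, because $2v\cdot h\le|h|^2$. Integration in $r$ gives the second inequality.
\end{proof}

\begin{lemma}\label{dens}
Let $S\subset B$ be finite and $C_0\ge1$. For each $t\in S$ consider a process
\[
Y_t(h)=\zeta_t\cdot b_t(h)+Z_t(h),\qquad h\in(S-t)\setminus\{0\},
\]
where $\zeta_t$ is standard Gaussian in $\R^n$ and independent of $Z_t$, and
\[
\big|b_t(h)-2h/|h|^2\big|\le C_0,\qquad\PP(\max|Z_t|>z)\le C_0e^{-z^2/C_0}\quad(z>0).
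\]
Let $Y_t$ be its maximum, attained at $h_t$. Then for $u$ large, $x\in[u/2,u]$, $\delta\in(0,1]$ and $i=1,2$,
\[
\sum_t\E\big[|h_t|^{2i};\ x\le Y_t\le x+\delta\big]\le C\delta u^{n+3-2i}\sum_{j\ge1}e^{-cj^2}J_S(j/u)+Ce^{-cu^2},
\]
with constants depending only on $C_0$ and $B$.
\end{lemma}

\begin{proof}
Condition on $Z_t$, put $z=\max|Z_t|$ and write $\zeta_t=r\nu$. We split the expectation according to the integer $j$ such that $j-1\le C_0r+z<j$. On this set
\begin{equation}\label{app}
\big|Y_t(h)-2r\,\nu\cdot h/|h|^2\big|\le j\quad\text{for all }h .
\end{equation}
The density of $\zeta_t$ is at most $\exp(-(j-1-z)_+^2/2C_0^2)$ there, and the mean of this bound is at most $Ce^{-cj^2}$. It remains to bound Lebesgue integrals in $\zeta_t$.

Let $j\le x/32$ and $x\le Y_t\le x+\delta$. By \eqref{app}, $x/2\le r/\tau\le2x$, so $\tau\le2j/x$. Also $2r\nu\cdot h_t/|h_t|^2\ge r/\tau-2j$, so $|h_t|\le R_{4j/x}\le4\tau$. For fixed $\nu$, $Y_t$ is a convex function of $r$, at most $x/2$ at $r=0$. From any admissible $r$ onwards its slope is thus at least $(x/2)/(2x\tau)$. Hence the admissible $r$ lie in an interval of length $4\delta\tau$. The contribution of $j$ is therefore at most
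\[
Ce^{-cj^2}\,\delta\, x^{n-1}(j/x)^{2i-2}\Lambda(4j/x)\le C\delta\,e^{-cj^2}u^{n+3-2i}J_S(32j/u),
\]
by Lemma \ref{polar}. The factor $32$ is absorbed by decreasing $c$.

Let $j>x/32$. By \eqref{app}, $2\zeta_t\cdot h/|h|^2\le34j$ for all $h$. So $t+\zeta_t/(34j)$ lies in the cell of $t$, and in $B^{+1}$. The cells do not overlap, so the contribution of $j$, summed over $t$, is at most $Cj^ne^{-cj^2}$.
\end{proof}

\subsection*{Proof of the main theorem}

It suffices to prove (i) for finite $S$. Indeed, let finite sets increase to a dense subset of $S$. Their distance functions converge uniformly, their nearest point maps converge almost everywhere, and the sets $\{d=\eps\}$ are null. So $T$, $J$ and $J^*$ converge. The probabilities converge too, since $M_S$ has no atom by Ylvisaker's theorem \cite[Chapter 1]{AW}.

\medskip\noindent\textbf{Step 1. A trigonometric field.}
By Richter's theorem \cite{Ri}, the $\mu$-integrals of finitely many integrable functions can be reproduced by a probability measure $\sum_{i=1}^mw_i\delta_{\lambda_i}$ with $w_i>0$. We reproduce the moments of order at most $4$, and the values of $\rho$ on a fine net of $B-B$. Put
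\[
e^i_t=(\cos\lambda_i\cdot t,\ \sin\lambda_i\cdot t),\qquad\iota(t)=(\sqrt{w_i}\,e^i_t)_{i\le m},\qquad X_0(t)=\xi\cdot\iota(t).
\]
Let $\rho_0$ be the covariance of $X_0$ and $M^0_S$ its maximum. The $\mathcal C^3$ hypothesis gives $\mu$ a sixth moment, so $|\rho-\rho_0|(h)\le C|h|^6$.

If the net is fine enough, $\rho_0<1$ on $(B-B)\setminus\{0\}$. Near $0$ this follows from $\rho_0(h)\le1-|h|^2/2+m_4(h)/24$, and elsewhere from the fact that $\rho$ and $\rho_0$ are $1$-Lipschitz. Since $x^2-2+2\cos x\asymp x^4$ on bounded sets, we obtain on $B-B$
\[
2(1-\rho_0(h))\asymp|h|^2,\qquad|h|^2-2(1-\rho_0(h))\asymp|h|^4 .
\]

\noindent\textbf{Step 2. Bending $S$ onto the sphere.}
For $\theta\in[0,1]$ let
\[
a_t=a(t)=\big(\sqrt{1-\theta}\,t,\ \sqrt\theta\,\iota(t)\big)\in\R^N,\qquad N=n+2m,\qquad A=a(S).
\]
The map $a$ is an isometric immersion. Put $\gamma(h)=|a_{t+h}-a_t|^2$, so that $c|h|^2\le\gamma(h)\le|h|^2$ and $\gamma(h)=|h|^2+O(|h|^4)$. Taylor's formula gives, for $z\in\R^N$ and uniformly in $\theta$,
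\begin{equation}\label{lin}
\left|\frac{2z\cdot(a_{t+h}-a_t)}{\gamma(h)}-\frac{2\,(Da(t)^Tz)\cdot h}{|h|^2}\right|\le C_1|z| .
\end{equation}
By Lemmas \ref{tube} and \ref{var},
\begin{equation}\label{bend}
T_S(u)-\PP(M_S^0\ge u)=\int_0^1d\theta\sum_{\{s,t\}}Q(s-t)\int_{W_{st}}\Theta_N(u,1-|y-a_t|^2)\,d\sigma_{N-1}(y),
\end{equation}
where $Q(h)=\big(|h|^2-2(1-\rho_0(h))\big)/\big(2\sqrt{\gamma(h)}\big)\asymp|h|^3$.

For the upper bound take $Y_t(h)=2\xi\cdot(a_{t+h}-a_t)/\gamma(h)$. Applying \eqref{lin} to the tangent and normal parts of $\xi$, we see that Lemma \ref{dens} applies. Suppose the ray from $a_t$ in the direction $\Omega$ leaves $V_t$ at distance $r$, through $W_{t,t+h}$. For $\xi$ in this direction, $Y_t=|\xi|/r$ and $h_t=h$. On the wall, $\sqrt{\gamma(h)}\,d\sigma_{N-1}=2r^Nd\Omega$. By \eqref{ker}, the sum in \eqref{bend} is at most
\[
Cu^{N-1}\varphi(u)\sum_t\int_{\{r<\infty\}}|h|^2r^Ne^{-u^2r^2/4}\,d\Omega .
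\]
On the other hand, in polar coordinates,
\[
\E\big[|h_t|^2;\ \tfrac u2\le Y_t\le\tfrac u2+1\big]=(2\pi)^{-N/2}\int_{u/2}^{u/2+1}x^{N-1}\int_{\{r<\infty\}}|h|^2r^Ne^{-x^2r^2/2}\,d\Omega\,dx .
\]
Lemma \ref{dens} now shows that \eqref{bend} is at most $Cu^{n+1}\varphi(u)J_S^*(u)$.

The lower bound rests on the following lemma, proved in the Appendix.

\begin{lemma}\label{low}
Let $\mathcal E(r)=\sum_{\{s,t\}}|s-t|^3\sigma_{N-1}(W_{st}\cap A^{+r})$. For $\theta\ge1/2$ and $r\le c$, we have $\mathcal E(r)\ge c\,r^{N-n-2}J_S(cr)$.
\end{lemma}

With $r=1/u$ and \eqref{ker}, it shows that \eqref{bend} is at least $cu^{n+1}\varphi(u)J_S(c/u)$.

\medskip\noindent\textbf{Step 3. Changing the field.}
Take $X_0$ independent of $X$, and let $X_\theta=\sqrt{1-\theta}X_0+\sqrt\theta X$, with covariance $\rho_\theta$. Following \cite{TTA}, put
\[
Y_t(h)=\frac{X_\theta(t+h)-\rho_\theta(h)X_\theta(t)}{1-\rho_\theta(h)} .
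\]
Regression on $\zeta_t=X_\theta'(t)$ gives $b_t(h)=-\nabla\rho_\theta(h)/(1-\rho_\theta(h))=2h/|h|^2+O(|h|)$. The residual is bounded by $C\|X_\theta\|_{\mathcal C^2(B)}$, which has Gaussian tails. So Lemma \ref{dens} applies.

On $S$ write $X_\theta(t)=\xi\cdot a_t$, with new unit vectors $a_t$ depending smoothly on $\theta\in(0,1)$. Then $\ell_{st}^2=2(1-\rho_\theta(s-t))$, so $|\ell'_{st}/\ell_{st}|\le C|s-t|^4$. The variable $Y_t$ is a function of the component of $\xi$ in $a_t^\perp$, and $V_t=\{\xi\cdot a_t\ge Y_t\}$. The wall $W_{st}$ is the part of its graph where $h_t=s-t$, and has area element $2/\ell_{st}$ over $a_t^\perp$. Lemma \ref{var} gives
\[
\Big|\frac d{d\theta}\E g\big(\max_SX_\theta\big)\Big|\le C\sum_t\E\big[|h_t|^4\,|g'(Y_t)|\,\varphi(Y_t)\big].
\]
Let $g$ increase from $0$ to $1$ on $[u-\delta,u]$, or on $[u,u+\delta]$, with $g'\le2/\delta$. These two choices bracket $\mathbf 1_{[u,\infty)}$. By Lemma \ref{tube}(b) and \eqref{ker}, $\PP(|M_S^0-u|\le\delta)\le C\delta u^{2m}\varphi(u)$ for $\delta\le1/u$. Use Lemma \ref{dens} with $i=2$ and $\delta=e^{-cu^2/2}$, where $c$ is the constant of that lemma. We get
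\begin{equation}\label{comp}
|\PP(M_S\ge u)-\PP(M_S^0\ge u)|\le Cu^{n-1}\varphi(u)J_S^*(u).
\end{equation}
Together with Step 2, this proves (i).

\medskip\noindent\textbf{Step 4. Proof of (ii) and (iii).}
If $J_S(\eps)$ is $O(\eps^\alpha)$ or $o(\eps^\alpha)$, dominated convergence shows that $J_S^*(u)$ is $O(u^{-\alpha})$ or $o(u^{-\alpha})$. This gives the ``if'' parts and the last assertion of (ii).

Conversely, let $D_S(u)=O(u^{n+1-\alpha}\varphi(u))$. If $J_S(\eps)=O(\eps^\beta)$, the left side of \eqref{two} improves this to $O(\eps^{\min(\alpha,\beta+2)})$. Starting from $\beta=0$, we reach $O(\eps^\alpha)$. Under the $o$ hypothesis, one more application gives $o(\eps^\alpha)$.

Finally, (iii) follows from the case $\alpha=n+2$ and Lemma \ref{tube}(c). \qed

\medskip\noindent\textbf{Remark.} If $X$ is stationary on $B$ but has no spectral measure, build $X_0$ from any other field and use $i=1$ in Step 3. This gives $|D_S|\le Cu^{n+1}\varphi J_S^*$. Admitting such fields therefore does not change the class of sets satisfying the SFH.

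\section{Examples}

From now on, constants may depend on $S$.

\subsection{A midpoint criterion, and planar sets}

Let $\gap(y,r)$ be the largest value of $d((s+s')/2)$ for $s,s'\in S$ within distance $r$ of $y$. It is at most $r$. For every compact $S$ and $\eps\le1/8$,
\begin{equation}\label{gap}
J_S(\eps)\le C\eps^2\int_{S^{+2\eps}}d(y)\gap(y,8\eps)\,dy\le C\eps^4\sigma_n(S^{+2\eps}\setminus S).
\end{equation}
To see this, first let $S$ be finite, let $\tau\le2\eps$, and let $h$ attain $R_{2\eps}$. Then $|h|\le8\tau/3$ and $|h/2-\tau\nu|^2\le\tau^2-|h|^2/8$. The open ball $B(t+\tau\nu,\tau)$ misses $S$, so $|h|^2\le16\tau\,d(t+h/2)$. Since $\tau^{n+1}=(n+1)\int_0^\tau r\cdot r^{n-1}dr$, Lemma \ref{polar} gives the first inequality, with $C=C(n)$. It extends to compact sets by approximation.

Thus $J_S(\eps)=o(\eps^4)$ always, and every planar compact set with a Steiner expansion satisfies the SFH. This covers the sets of \cite[Theorem 1]{AP}.

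\subsection{Sets with rectifiable boundary}

For $n\geq 2$, call a set \emph{rectifiable} if it is a Lipschitz image of a bounded subset of $\R^{n-1}$. The boundary of a finite union of Lipschitz domains, compact convex sets and compact $\mathcal C^1$ submanifolds is rectifiable.

\begin{proposition}\label{rect}
If $\partial S$ is rectifiable, then $\PP(M_S\ge u)=T_S(u)+o(u^{n-4}\varphi(u))$. In particular, in $\R^3$ every such set with a Steiner expansion satisfies the SFH.
\end{proposition}

\begin{proof}
We show that $J_S(\eps)=o(\eps^5)$. A compact rectifiable set $Y$ is covered $\sigma_{n-1}$-almost everywhere by countably many $\mathcal C^1$ hypersurfaces, and $\sigma_n(Y^{+r})/2r\to\sigma_{n-1}(Y)<\infty$ \cite[3.2.29 and 3.2.39]{Fe}.

Fix $\delta,\eta\in(0,1)$. Choose finitely many disjoint compact sets $E_i\subset\partial S$, each in a $\mathcal C^1$ hypersurface, and compact neighborhoods $Y_i$ of $E_i$ in these hypersurfaces. We can do this so that $E=\bigcup E_i$ and $Y=\partial S\cup\bigcup Y_i$ satisfy $\sigma_{n-1}(Y\setminus E)<\eta$. Let $Z=Y\setminus E^{+2\delta\eps}$. For small $\eps$, the set $Z^{+\delta\eps}\subset Y^{+\delta\eps}\setminus E^{+\delta\eps}$ has volume at most $2\eta\delta\eps$. By covering, $\sigma_n(Z^{+20\eps})\le C_\delta\eta\eps$.

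Let $y\in S^{+2\eps}\setminus S$ lie outside $Z^{+20\eps}$. For small $\eps$ exactly one $E_i$ comes within $22\eps$ of $y$. Let $\Pi$ be the tangent hyperplane at its point nearest to $y$. In $B(y,12\eps)$, each point of $\partial S$ is within $3\delta\eps$ of $\Pi$, and each point of $\Pi$ is within $3\delta\eps$ of $\partial S$. So each of the two caps of $\overline B(y,8\eps)\setminus\Pi^{+3\delta\eps}$ is contained in $S$ or disjoint from it. If the midpoint of $s,s'$ lies in a cap, so does $s$ or $s'$, and the midpoint is in $S$. Otherwise it is within $6\delta\eps$ of $S$.

Hence \eqref{gap} gives $\limsup\eps^{-5}J_S(\eps)\le C\delta+C_\delta\eta$. Let $\eta\to0$, and then $\delta\to0$.
\end{proof}

\subsection{Polyhedra in any dimension}

Let $S$ be a finite union of convex polytopes, of any dimensions, and triangulate it. The points near which $S$ is not convex form a subcomplex $\Sigma$. Along an open $k$-simplex $F$ of $\Sigma$, $S$ is locally $\R^k\times\Gamma_F$, with $\Gamma_F\subset\R^{n-k}$ a non-convex cone.

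For a closed set $\Gamma$, let $\Med(\Gamma)$ be the set of points $y$ having exactly two nearest points $a,b$ in $\Gamma$.

\begin{theorem}\label{poly}
Every polyhedron satisfies \eqref{ste}, without remainder for small $\eps$. If $\Sigma\ne\emptyset$ and $k=\dim\Sigma$, then
\[
\PP(M_S\ge u)=\sum_{j=0}^nL_j\Psi_j(u)-(K+o(1))\,u^{k-3}\varphi(u),
\]
where, summing over the $k$-simplices of $\Sigma$,
\[
K=\frac1{24(2\pi)^{n/2}}\sum_F\sigma_k(F)\int_{\Med(\Gamma_F)}\frac{m_4(a-b)}{|a-b|}\,e^{-|y-a|^2/2}\,d\sigma_{n-k-1}(y)\in(0,\infty).
\]
A polyhedron satisfies the SFH if and only if $\Sigma$ is empty or $\dim\Sigma\le1$.
\end{theorem}

Cones in $\R$ are convex, so $k\le n-2$. The theorem therefore gives the full expansion for every polyhedron in dimension $n\le4$. We need one more lemma, proved in the Appendix.

\begin{lemma}\label{lim}
Let $A_j\subset\R^N$ be finite and $A$ closed, with $\dist(\cdot,A_j)\to\dist(\cdot,A)$ locally uniformly. Let $g(y,a,b)$ be continuous, compactly supported in $y$, symmetric in $(a,b)$ and zero for $a=b$. Then
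\[
\sum_{\{a,b\}\subset A_j}|a-b|\int_{W_{ab}}g\,d\sigma_{N-1}\longrightarrow\int_{\Med(A)}|a-b|\,g\,d\sigma_{N-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{poly}]
\emph{The Steiner formula.} Extend the triangulation, after subdividing, to a large cube around $S$. Let $L$ be a Lipschitz constant for all the barycentric coordinates $x_i$. In a given $n$-simplex, consider the points $y$ for which $I=\{i:x_i(y)>L\eps\}$ is prescribed. For small $\eps$, $I\neq\emptyset$.

The ball $\overline B(y,\eps)$ lies in the open star of the face spanned by $I$. There $S$ agrees with a cone, possibly empty, that is invariant along this face. So the condition $y\in S^{+\eps}$ depends only on $w=(x_i/\eps)_{i\notin I}$, and the corresponding volume is a constant times
\[
\eps^{n+1-|I|}\int_E\Big(1-|I|L\eps-\eps\sum w_i\Big)^{|I|-1}dw,
\]
with $E$ bounded and independent of $\eps$. This is a polynomial of degree at most $n$.

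\emph{Localization.} If $s,t\in S$ are close and their midpoint is not in $S$, then
\begin{equation}\label{loc}
\dist(t,\Sigma)\le C|s-t|.
\end{equation}
Indeed, by Hoffman's error bound for linear inequalities, simplices of $S$ containing $s$ and $t$ have a common point within $C|s-t|$ of $t$. So $s$ and $t$ lie in one component of $S\cap\overline B(t,C|s-t|)$. If this ball missed $\Sigma$, the component would be closed, connected and locally convex, hence convex by the Tietze--Nakajima theorem.

If $\Sigma=\emptyset$, \eqref{gap} shows that $J_S$ vanishes near $0$, and the SFH holds. Otherwise $J_S(\eps)=O(\eps^{n-k+4})$. By \eqref{comp}, which extends to compact sets, we may replace $X$ by $X_0$ at a cost $O(u^{k-5}\varphi(u))$.

Choose a finite $e^{-u}$-dense set $S_u\subset S$, so dense that replacing $S$ by $S_u$ changes the left side of \eqref{bend} by at most $e^{-u}\varphi(u)$. Let $\chi\ge0$ be continuous on $\R^n$, with compact support and integral $1$. In the sum in \eqref{bend} for $S_u$, insert the weight $\frac12[\chi(u(s-x))+\chi(u(t-x))]$ and multiply by $u^3/\varphi(u)$. Call the result $I_u(x,\theta)$. Then \eqref{bend} equals
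\[
u^{n-3}\varphi(u)\int_0^1\!\!\int I_u(x,\theta)\,dx\,d\theta .
\]

Consider the parts of the walls at distance $r\in[(j-1)/u,j/u]$ from $a(S_u)$. The cones over them with apexes $a_t$, $|t-x|\le C/u$, do not overlap and have total volume at most $C(j/u)^N$. By \eqref{ker}, their contribution to $I_u$ is at most $Ce^{-cj^2}u^2\max|s-t|^2$, and always $|s-t|\le Cj/u$.

If $j/u\le c\dist(x,\Sigma)$, then $(s+t)/2\in S$ by \eqref{loc}. Its image under $a$ is within $C|s-t|^2$ of $(a_s+a_t)/2$. The latter point lies at depth at least $c|s-t|^2/r$ in an open ball missing $a(S_u)$. Since $r$ is small, this forces $|s-t|^2\le e^{-u}$. Therefore
\begin{equation}\label{dom}
I_u(x,\theta)\le Ce^{-cu^2\dist(x,\Sigma)^2}+Cu^2e^{-u},
\end{equation}
and $I_u$ vanishes for $x$ outside a bounded set.

\emph{The limit.} Let $x=x_0+x'/u$, with $x_0$ in an open $k$-simplex $F$ of $\Sigma$ and $x'\perp F$. The sets $u(a(S_u)-a(x_0))$ converge to a flat copy of $\R^k\times\Gamma_F$ in $\R^N$, whose set $\Med$ is $\R^k\times\Med(\Gamma_F)\times\R^{N-n}$. Moreover
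\[
Q(h)=\frac{m_4(h)}{24|h|}\big(1+O(|h|^2)\big),\qquad\frac{\Theta_N(u,1-r^2/u^2)}{u^{N-1}\varphi(u)}\to(2\pi)^{-N/2}e^{-r^2/2}.
\]
Lemma \ref{lim} gives the limit of $I_u(x,\theta)$, since large $j$ contribute uniformly little. Integration over $x'$ and $\R^k$ removes $\chi$, and integration over $\R^{N-n}$ gives the factor $(2\pi)^{(N-n)/2}$.

By \eqref{dom}, the points $x$ whose nearest point in $\Sigma$ lies in a simplex of lower dimension contribute $O(u^{k-n-1})$. Dominated convergence gives $u^{n-k}\iint I_u\to K<\infty$. With Lemma \ref{tube}(c), this is the stated expansion.

\emph{Positivity.} By Motzkin's theorem, some point $y_0$ has several nearest points in the non-convex set $\Gamma_F$. They are finite in number, at most one in each convex piece. Split them into two non-empty groups. In a small ball around $y_0$, the points whose nearest points are all close to the first group, or all close to the second, form two disjoint non-empty open sets. The rest of the ball separates them, so it has positive $\sigma_{n-k-1}$-measure. Points with three or more nearest points form a null set for this measure (see the proof of Lemma \ref{lim}). Hence $K>0$.
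\end{proof}

\subsection{The L-shape in dimensions 3 and 4}

Slicing the tube gives $L_j(S\times[0,l])=L_j(S)+lL_{j-1}(S)$, with $L_{-1}=0$. The dihedral and the three-dimensional L-shape of \cite[Section 3.6]{AP} are prisms over planar sets with one concave angle $\beta$. By Theorem \ref{poly}, the coefficient of $\overline\Phi(u)$ left undetermined there is
\[
1-\frac{\tan(\beta/2)-\beta/2}{\pi}.
\]

Suppose $\Gamma_F$ is the complement of a planar sector of opening $\pi-\beta$. At distance $r$ from the vertex along the bisector, $|y-a|=r\cos(\beta/2)$ and $|a-b|=2|y-a|\sin(\beta/2)$. So $F$ contributes
\[
\frac{2\,\sigma_{n-2}(F)\,m_4(e)}{3(2\pi)^{n/2}}\,\frac{\sin^3(\beta/2)}{\cos(\beta/2)}
\]
to $K$, where $e$ is a unit vector orthogonal to $F$ and to the bisector.

Take $S=([-1,1]^2\setminus(0,1]^2)\times[0,1]^2\subset\R^4$, a union of two boxes, and $e=(1,-1,0,0)/\sqrt2$. Then
\[
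\PP(M_S\ge u)=\sum_{j=1}^4L_j\Psi_j(u)+\Big(\frac54-\frac1\pi-\frac{m_4(e)}{12\pi^2}\Big)\overline\Phi(u)+o(u^{-1}\varphi(u)).
\]
The last coefficient depends on the field, so no functional of $S$ alone can give it. Further factors $[0,1]$ give counterexamples to the SFH for all $n\ge4$.

\subsection{A counterexample in dimension 3}

\begin{proposition}
There is a compact set $S\subset\R^3$ with a Steiner expansion such that, for every field satisfying Assumption $A$, $\sum_jL_j\Psi_j(u)-\PP(M_S\ge u)\asymp u^{-1}\varphi(u)$.
\end{proposition}

\begin{proof}
The set is a cube with cavities, each containing a lattice of isolated points.

\emph{The cavities.} For integers $a,b,c\ge0$ let $\Omega_{abc}=\big((0,a+2)\times(0,b+2)\times(0,c+2)\big)\setminus\mathbb Z^3$. Let $G_{abc}(t)$ be the volume of its points at distance more than $t$ from its complement. Sorting the unit cells by the number $i$ of faces of the box that they touch,
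\[
G_{abc}=abc\,g_0+2(ab+bc+ca)g_1+4(a+b+c)g_2+8g_3 .
\]
Here $g_i(t)=(1-t)^i-2^{-i}\omega_3t^3$ for $t\le1/2$, and $g_i(t)=0$ for $t\ge1$. In particular,
\[
G_{mmm}=m^3g_0+3m^2G_{110}+(3m-6m^2)G_{100}+(3m^2-3m+1)G_{000}.
\]
Put $g_*=G_{110}+G_{100}+G_{000}$. For integers $p\ge1$ and $q\ge Cp^{2/3}$, the function $pg_0+qg_*$ is then a finite sum of functions $G_{abc}$: take $G_{mmm}$ with $m=\lfloor p^{1/3}\rfloor$, then $p-m^3$ copies of $G_{111}$, and complete with $G_{110},G_{100},G_{000}$.

The tube volume $V$ of a compact subset of $\R^3$ is locally absolutely continuous, with $V'(t)/t^2$ non-increasing \cite{St}. So $g_0'$ and $g_*'$ have bounded variation.

\emph{A summation formula.} Let $g\in\{g_0,g_*\}$, $l(x)=x^{-3/4}$ and $f(x)=l(x)^3g(\eps/l(x))$. Let $w=W''$ be a linear combination of $x^{1/2}$ and $x^{2/5}$. Define the integers
\[
w_j=\lfloor W(j+1)\rfloor-2\lfloor W(j)\rfloor+\lfloor W(j-1)\rfloor=w(j)+O(1).
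\]
Write $\equiv$ for equality up to a polynomial in $\eps$ of degree at most $3$ and a term $o(\eps^3)$. We claim that, with $x_0=j_0-1/2$,
\[
\sum_{j\ge j_0}w_jf(j)\equiv\int_{x_0}^\infty wf .
\]
Let $E$ be the linear interpolant of $\lfloor W(j)\rfloor$, minus $W$, so that $E=O(x^{1/2})$. Two integrations by parts show that the difference of the two sides is $\equiv\int_{x_0}^\infty E\,df'$. For $x\le x_\eps=(2\eps)^{-4/3}$, $f$ coincides with a function $P=\sum_{i\le3}c_i\eps^il^{3-i}$. The integral $\int_{x_0}^\infty EP''$ converges and is a polynomial in $\eps$. What remains is supported in $[x_\eps,\infty)$, and by scaling it is $O(\eps^3x_\eps^{-1/2})$. This proves the claim.

With $s=4(1+\beta)/3$, a change of variable gives
\[
\int_{x_0}^\infty x^\beta f=\frac43\,\eps^{3-s}\int_{\eps/l(x_0)}^1t^{s-4}g(t)\,dt .
\]
For $\beta=1/2$ and $g=g_0$ this is $\equiv0$, because $s=2$ and $g_0$ has no linear term. For $\beta=2/5$ we have $s=28/15$, and the integral is $\equiv c(g)\eps^{3-s}$ for a constant $c(g)$. Moreover $c(g_0)=\frac43\int_0^\infty t^{s-4}(g_0(t)-1)\,dt<0$.

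\emph{The set.} Let $p_j$ and $q_j$ be the integers $w_j$ attached to $x^{1/2}-(c(g_*)/c(g_0))x^{2/5}$ and to $x^{2/5}$. For $j\ge j_0$ large, $p_j\ge1$ and $q_j\ge Cp_j^{2/3}$. For each such $j$, take the cavities realizing $p_jg_0+q_jg_*$ and scale them by $l(j)$. They fit in dyadic cubes of finite total volume, which can be packed without overlap in one cube $\mathcal Q$. Let $S$ be $\mathcal Q$ minus the cavities. Then
\[
\sigma_3(S^{+\eps})=\sigma_3(\mathcal Q^{+\eps})-\sum_{j\ge j_0}l(j)^3\,(p_jg_0+q_jg_*)(\eps/l(j))\equiv0 ,
\]
which is \eqref{ste}. By \eqref{gap}, $J_S(\eps)=O(\eps^5)$.

The cavities with $\eps/2\le l(j)\le\eps$ contain at least $c\eps^{-2}$ isolated points whose Voronoi cell is a cube of side $l=l(j)$. In such a cell, \eqref{psi} is at least $\eps l^2/2$ on the slab $v_1\ge(1-\eps/4)l/2$, which has volume $\eps l^3/8$. Hence $J_S(\eps)\asymp\eps^5$, and Theorem \ref{main}(ii) concludes.
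\end{proof}

\section*{Conclusion}

A Steiner expansion gives the full expansion of the tail exactly when $J_S(\eps)=o(\eps^{n+2})$. This condition is automatic in the plane, follows from rectifiability of the boundary in dimension 3, and is violated by concave ridges from dimension 4 on. For polyhedra with $\dim\Sigma\ge3$, which requires $n\ge5$, we have computed only the first term that depends on the field. The later terms remain open.

\section{Appendix}

\subsection{Proof of Lemma \ref{tube}}

The substitution $w=\sqrt v\sin\psi$, followed by polar coordinates for a planar Gaussian vector, gives
\[
\int_\R\Theta_1(u,v-w^2)\,dw=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-u^2/(2v\cos^2\psi)}d\psi=\overline\Phi(u/\sqrt v).
\]
Differentiating in $u$ and iterating, we get
\begin{equation}\label{red}
\int_{\R^j}\Theta_{N+j}(u,v-|w|^2)\,dw=\Theta_N(u,v).
\end{equation}
This proves (a).

For (c), write $T_S(u)=2\pi\int_0^1\sigma_n(S^{+r})\Theta_{n+2}(u,1-r^2)\,r\,dr$. By \eqref{red}, the term $\omega_{n-j}r^{n-j}$ contributes $\Psi_j(u)$. The remainder is bounded with \eqref{ker}.

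For (b), fix a direction $\Omega$ and let $b=\max_{a\in A}\Omega\cdot a$, so that $1-\dist(r\Omega,A)^2=2rb-r^2$. If $b\le0$, this direction contributes to neither side. If $b>0$, put $r=b(1+w)$. The radial integral in $T_A$ becomes $\int(1+w)^{N-1}\Theta_N(u/b,1-w^2)\,dw$. We expand the power and use \eqref{red} in $\R^{2j+1}$, whose unit sphere has area $2(2\pi)^j/(2j-1)!!$. This gives
\[
(2\pi)^{-\frac{N-1}2}\int_{u/b}^\infty\sum_j\binom{N-1}{2j}(2j-1)!!\,H_{N-1-2j}(x)\,\varphi(x)\,dx=(2\pi)^{-\frac N2}\int_{u/b}^\infty x^{N-1}e^{-x^2/2}dx,
\]
which is the radial integral in $\PP(\max_A\xi\cdot a\ge u)$. \qed

\subsection{Proof of Lemma \ref{low}}

For $y\in\R^N$ with a unique nearest point $a_t$ in $A$, and $\eta>0$ small, put $b_i=\sqrt{\theta w_i}$ and
\[
O_i(y)=\max_{s\in S}\big\{|y-a_t|^2-|y-a_s|^2+\eta\, b_i|e_s^i-e_t^i|^2\big\}.
\]
We first prove the following bound, which is in the spirit of the cubic shock estimates for the Burgers and eikonal equations:
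\begin{equation}\label{plane}
\int_{A^{+\eta}}O_i\le C\eta^2\mathcal E(5\eta).
\end{equation}

Drop the index $i$. Let $z\in\R^2$ be the component of $y$ in the plane of the $i$-th circle, and fix the other components. The nearest points to $y$ correspond to the maximizers in a convex function $U(z)=\max_s(z\cdot e_s-c_s)$, and
\[
O=2b\,[U(z-\eta e_t)-U(z)+\eta].
\]
Let $y\in A^{+\eta}$ and $U(z)=\lambda$. If $s$ is a maximizer at a point within $4\eta$ of $z$, then $b|e_s-e_t|\le10\eta$. So $e_s$ and $e_t$ make an angle of at most $\pi/4$, and $U(z-4\eta e_t)\le\lambda-2\eta$. The projection $q$ of $z$ on the convex polygon $\{U\le\lambda-2\eta\}$ therefore exists, and $|z-q|\le4\eta$.

Let $e_{s'},e_{s''}$ be the extreme directions among the maximizers at $q$, and $\psi\in[0,\pi/2]$ their angle. The vector $z-q$ lies in the cone they span. Since $U(z)-U(q)=2\eta$,
\[
(z-q)\cdot e_{s'}\le2\eta,\qquad(z-q)\cdot e_{s''}\le2\eta,\qquad(z-q)\cdot e_t\ge2\eta .
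\]
Hence $2\eta\le|z-q|\le2\eta/\cos(\psi/2)$. As $U$ is $1$-Lipschitz,
\[
\frac O{2b}\le|z-q-\eta e_t|-\eta\le\eta\sqrt{1+4\tan^2(\psi/2)}-\eta\le C\eta\psi^2 .
\]
In particular $O=0$ unless $q$ is a vertex. The points of the convex curve $\{U=\lambda\}$ that project on a given vertex form a set of diameter, and hence of length, at most $C\eta\psi$. They contribute at most $C\eta^2\psi^3\le C\eta^2|s'-s''|^3$ to the integral of $O$ along the curve. The vertex lies in $W_{s's''}\cap A^{+5\eta}$.

Now integrate over $\lambda$, using the coarea formula and $|\nabla U|=1$. Since $U$ is $1$-Lipschitz, each pair $\{s',s''\}$ is counted with weight at most the length of the trace of $W_{s's''}\cap A^{+5\eta}$ on our plane. Integration over the other components gives \eqref{plane}.

Since $\sum_ib_i|e^i_s-e^i_t|^2\ge\theta|\iota(s)-\iota(t)|^2\ge c|s-t|^2$, averaging \eqref{plane} over $i$ gives, for some $c_1\in(0,1)$,
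\begin{equation}\label{all}
\int_{A^{+\eta}}\max_s\big\{|y-a_t|^2-|y-a_s|^2+c_1\eta|s-t|^2\big\}\,dy\le C\eta^2\mathcal E(5\eta).
\end{equation}

It remains to compare the left side with $J_S(\eps)$, where $c_1\eta=(4C_1+2)\eps$. Let $t+v$ lie in the Voronoi cell of $t$ in $\R^n$, with $|v|\le\eps$. Let $w$ be normal to $a$ at $t$, with $|w|\le\eps$, and put
\[
y=a_t+(1-2C_1\eps)Da(t)v+w .
\]
By \eqref{lin}, $y\in V_t\cap A^{+\eta}$. Suppose that \eqref{psi} is positive and attained at $h=s-t$. Then its value is at most $\eps|h|^2$, and $2v\cdot h\ge(1-\eps)|h|^2$. By \eqref{lin} again,
\[
|y-a_t|^2-|y-a_s|^2\ge-(4C_1+1)\eps|h|^2 .
\]
So the integrand in \eqref{all} is at least $\eps|h|^2$, and hence at least \eqref{psi}. Integrating over $(v,w)$ and summing over $t$, we obtain $c\,\eps^{N-n}J_S(\eps)\le\eta^2\mathcal E(5\eta)$. Take $r=5\eta$. \qed

\subsection{Proof of Lemma \ref{lim}}

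The functions $U_j(y)=(|y|^2-\dist(y,A_j)^2)/2$ are convex and converge locally uniformly to the corresponding function $U$ of $A$. So the measures
\[
\pi_j=\Delta U_j=\sum_{\{a,b\}}|a-b|\,\sigma_{N-1}|_{W_{ab}}
\]
converge vaguely to $\pi_\infty=\Delta U$.

We use standard facts on convex functions \cite{AA}. The measure $\Delta U$ vanishes on $\sigma_{N-1}$-null sets. The set where the subdifferential has dimension at least $2$ is $\sigma_{N-1}$-null. The set where it is a segment $[a,b]$ is countably rectifiable, and there $\Delta U=|a-b|\sigma_{N-1}$. In our case the subdifferential is the convex hull of the nearest points. Three points of a sphere are never collinear, so the last set is $\Med(A)$.

Any vague limit of $g\,\pi_j$ has a bounded density with respect to $\pi_\infty$. We compute it by differentiation on balls $B(y_0,r)$, letting $j\to\infty$ and then $r\to0$. If $y_0$ has one nearest point, all the relevant pairs $\{a,b\}$ approach the diagonal, so the density is $0$.

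Let $y_0\in\Med(A)$ have nearest points $a_0,b_0$. The relevant points of $A_j$ form two groups, close to $a_0$ and to $b_0$. The walls inside a group contribute $o(\pi_\infty(\overline B(y_0,r)))$. The walls between the groups form the zero set of a piecewise affine function, whose gradient is $b_0-a_0+o(1)$ and whose value at $y_0$ tends to $0$ with $j$. This set is a graph of area $(1+o(1))\omega_{N-1}r^{N-1}$. For almost every such $y_0$, $\pi_\infty(B(y_0,r))\sim|a_0-b_0|\omega_{N-1}r^{N-1}$. The density is therefore $g(y_0,a_0,b_0)$. \qed

\end{document}
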